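\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\title{A dense infinite $k$-fold Sidon set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\ge 1$, we construct an infinite set $A\subseteq\mb{N}$ with at least $N^{0.359}$ elements up to $N$, for all large $N$, which has only trivial solutions to every equation
\[c_1a_1+c_2a_2+c_3a_3+c_4a_4=0,\qquad c_1+c_2+c_3+c_4=0,\quad |c_i|\le k.\]
This passes the exponent $1/3$ of the greedy algorithm, as Ruzsa did for $k=1$. If the Sidon equation itself is omitted, we obtain the optimal exponent $1/2$.
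\end{abstract}

\maketitle

\section{Introduction}

Sidon asked how dense an infinite set of integers can be if it has only trivial solutions to $a_1+a_2=a_3+a_4$. Writing $A(N)$ for the number of elements of $A$ up to $N$, the greedy algorithm gives such a set with $A(N)\gtrsim N^{1/3}$. Erd\H{o}s conjectured that $A(N)\ge N^{1/2-\eps}$ is possible. Ajtai, Koml\'os and Szemer\'edi \cite{AKS81} gained a factor $(\log N)^{1/3}$ over the greedy bound, and Ruzsa \cite{Ruz98} was the first to improve the exponent, obtaining $A(N)=N^{\sqrt2-1+o(1)}$. Cilleruelo \cite{Cil14} later gave an explicit construction with the same exponent.

The Sidon equation is one of the translation-invariant equations
\begin{equation}\label{eq:main}
c_1a_1+c_2a_2+c_3a_3+c_4a_4=0,\qquad c_i\in\mb{Z},\quad c_1+c_2+c_3+c_4=0,
\end{equation}
whose systematic study was begun by Ruzsa \cite{Ruz93}. A solution of \eqref{eq:main} is \emph{trivial} if $\sum_{i:\,a_i=a}c_i=0$ for every $a$. Following Lazebnik and Verstra\"ete \cite{LV03}, who introduced the notion in their work on hypergraphs of girth five, we call $A$ a \emph{$k$-fold Sidon set} if it has only trivial solutions to all equations \eqref{eq:main} with $|c_i|\le k$. Thus the $1$-fold Sidon sets are the Sidon sets. Finite $k$-fold Sidon sets have been studied in \cite{LV03,CT14,TV15}, and density restrictions on infinite Sidon-type sets for zero-sum forms in \cite{Taf26}.

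For every $k$, the greedy algorithm again gives an infinite $k$-fold Sidon set with $A(N)\gtrsim N^{1/3}$. As far as we know, the exponent $1/3$ has not been passed for any $k\ge2$. The constructions of Ruzsa and Cilleruelo encode logarithms of primes, so that the Sidon equation becomes $pq\equiv p'q'$ to a large modulus $Q$ and can be handled by unique factorization. The equation $a_1+2a_2=a_3+2a_4$ becomes $pq^2\equiv p'q'^2$, and unique factorization then applies only to primes below $Q^{1/3}$. We show that the greedy exponent can nevertheless be passed, by an amount which does not depend on $k$.

Let $\rho=1.1207\ldots$ be the positive root of $\rho^4+\rho^3+\rho^2=2\rho+2$, and let
\[\gamma=\frac{\rho}{\rho+2}=0.3591\ldots.\]

\begin{theorem}\label{thm:main}
For every $k\ge1$ there are a $k$-fold Sidon set $A\subseteq\mb{N}$ and a constant $C=C(k)$ such that $A(N)\ge N^{\gamma}\exp(-C\sqrt{\log N})$ for all large $N$.
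\end{theorem}

Theorem~\ref{thm:main} falls short of the exponent $1/2$, which would include Erd\H{o}s's conjecture, and for $k=1$ it is weaker than Ruzsa's theorem. Our second result shows that the loss disappears once the Sidon equation is set aside.

\begin{theorem}\label{thm:nosidon}
For every $k\ge1$ there are a set $A\subseteq\mb{N}$ and a constant $C=C(k)$ such that $A(N)\ge N^{1/2}\exp(-C(\log N)^{2/3})$ for all large $N$, and $A$ has only trivial solutions to every equation \eqref{eq:main} with $|c_i|\le k$ whose coefficients are not proportional to a permutation of $(1,1,-1,-1)$.
\end{theorem}

For $k\ge2$ the exponent in Theorem~\ref{thm:nosidon} is best possible, since the sums $a+2a'$ with $a,a'\in A$ must be distinct.

Let us outline the proof of Theorem~\ref{thm:main}. At a single scale, the natural candidate is the parabola $\{(x,x^2\bmod P)\}$ of Erd\H{o}s and Tur\'an \cite{ET41}. On it, \eqref{eq:main} reduces to the vanishing modulo $P$ of a binary quadratic form. Either this form has no nonzero root, or it splits into two linear forms, whose zeros can be avoided using Behrend's spheres \cite{Beh46}. This argument is due to Ruzsa \cite{Ruz93} for one equation; to treat all the equations at once, we take $x$ in a real multiquadratic ring. We make no claim to the resulting bound $N^{1/2-o(1)}$ for finite sets (see also the construction of Ruzsa reported in \cite{TV15}).

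The difficulty is that $P$ must grow with the scale, and parabolas to unrelated moduli interact like random sets. We therefore work modulo a product of \emph{three} primes of comparable logarithmic size, and replace them one at a time. If a product of two linear forms is divisible by all three primes, then one of the forms is divisible by two of them. This allows $x$ to range up to about the $2/3$ power of the modulus. Neighboring scales have two primes in common, and we arrange that their chords have different slopes modulo each of these primes, which excludes any interaction. Scales which are further apart are separated by deleting elements. As in \cite{Ruz98,Cil14,Pil24}, all the data are stored in the digits of a generalized base, together with digits that mark the scale; the deletion step also follows \cite{Ruz98}.

\subsection*{Notation}
We write $\mb{N}=\{0,1,2,\ldots\}$, and $\mb{F}_P$ for the field with $P$ elements. The integer $k$ is fixed, and we set $L=4k$. All constants, including those in $O(\cdot)$ and $\gtrsim$, may depend on $k$. For a finite set $\mc{P}$ of primes, $\Pi(\mc{P})$ denotes their product.

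\section{Proof of Theorem~\ref{thm:main}}

We first put nontrivial solutions in a normal form.

\begin{definition}
A \emph{relation} in a torsion-free abelian group is an identity $c_1a_1+\cdots+c_ta_t=0$, where $t\in\{3,4\}$, the $a_i$ are distinct, and the $c_i$ are nonzero integers with $\sum_ic_i=0$ and $\sum_i|c_i|\le L$.
\end{definition}

Given a nontrivial solution of \eqref{eq:main} with $\sum_i|c_i|\le L$, collect equal terms and discard those with coefficient zero. At least three terms remain, so the result is a relation. In particular, a set of integers which contains no relation is a $k$-fold Sidon set.

A \emph{generalized base} is a sequence of integers $b_1,b_2,\ldots\ge2$; in this base, the digits $d_1,d_2,\ldots$ represent the integer $\sum_id_i\prod_{j<i}b_j$. If integers $t_i$ with $|t_i|<b_i$ satisfy $\sum_it_i\prod_{j<i}b_j=0$, then they all vanish, since the first nonzero one would be divisible by its base. Consequently, among integers whose $i$th digit lies in $[0,b_i/L)$ for every $i$, a linear equation with $\sum|c_i|\le L$ holds only if it holds digit by digit. We use this to store several numbers of growing length in one integer.

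\begin{lemma}\label{lem:encode}
For $1\le\tau\le T$, let $0=\lambda_\tau(0)\le\lambda_\tau(1)\le\cdots$ be integers. A \emph{word} of \emph{level} $n\ge1$ is a tuple $w=(n;y_1,\ldots,y_T)$ of integers with $0\le y_\tau<2^{\lambda_\tau(n)}$; we call $y_\tau=y_\tau(w)$ its entry on \emph{track} $\tau$. There is an injective map $E$ from words to $\mb{N}$ with the following properties.
\begin{enumerate}
\item If $w$ has level $n$, then $E(w)<(2L)^{(T+1)n}\,2^{\lambda_1(n)+\cdots+\lambda_T(n)}$.
\item Suppose that $\sum_ic_iE(w_i)=0$, where $c_i\in\mb{Z}$ and $\sum_i|c_i|\le L$. Then $\sum_ic_iy_\tau(w_i)=0$ for every track $\tau$, and for every $n$ the coefficients of the words of level $n$ sum to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Index the digits by pairs $(\nu,\tau)$ with $\nu\ge1$ and $0\le\tau\le T$, in lexicographic order. Take the bases $b_{\nu,0}=2L$ and $b_{\nu,\tau}=L\cdot2^{\lambda_\tau(\nu)-\lambda_\tau(\nu-1)}$ for $\tau\ge1$. Given a word of level $n$, put $d_{n,0}=1$ and $d_{\nu,0}=0$ for $\nu\ne n$. Cut the binary expansion of each entry into pieces:
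\[y_\tau=\sum_{\nu\ge1}d_{\nu,\tau}2^{\lambda_\tau(\nu-1)},\qquad 0\le d_{\nu,\tau}<2^{\lambda_\tau(\nu)-\lambda_\tau(\nu-1)}.\]
Let $E(w)$ be the integer with digits $d_{\nu,\tau}$. The digits determine $w$ and vanish for $\nu>n$, which gives injectivity and (1). The equation in (2) holds digit by digit. The digits with $\tau\ge1$ give the first conclusion, and those with $\tau=0$ give the second.
\end{proof}

Next we introduce the ring in which we work. Let
\[\mc{O}=\mb{Z}[\sqrt p:\ p\le L\text{ prime}]\subseteq\mb{R}.\]
The square roots of the squarefree products of primes $p\le L$ form a $\mb{Z}$-basis of $\mc{O}$. Let $D$ be its size, and let $\|x\|$ be the largest absolute value of a coordinate of $x$ in this basis.

Call a prime $P$ \emph{admissible} if $P\equiv-1\pmod{8\cdot L!}$. For such a prime we have $P>L$ and $-1$ is not a square modulo $P$, while by quadratic reciprocity every prime $p\le L$ is a square modulo $P$. Since $\mc{O}\cong\mb{Z}[T_p:p\le L]/(T_p^2-p)$, we may fix a ring homomorphism $\varphi_P\colon\mc{O}\to\mb{F}_P$. By the prime number theorem in arithmetic progressions, $(y,2y)$ contains an admissible prime for all large $y$.

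\begin{lemma}\label{lem:norm}
There is a constant $C_1\ge1$ such that the following holds for every finite set $\mc{P}$ of admissible primes. If $x\in\mc{O}$ is nonzero and $\varphi_P(x)=0$ for all $P\in\mc{P}$, then $\Pi(\mc{P})\le C_1\|x\|^D$. Moreover, the number of such $x$ with $\|x\|\le R$ is $O(R^D/\Pi(\mc{P}))$.
\end{lemma}

\begin{proof}
The order of $\mc{O}/x\mc{O}$ is the absolute value of the determinant of multiplication by $x$, so it is at most $C_1\|x\|^D$. This group maps onto $\mb{F}_P$ for each $P\in\mc{P}$, so its order is divisible by $\Pi(\mc{P})$. This proves the first claim. It follows that distinct elements of $\bigcap_{P\in\mc{P}}\ker\varphi_P$ are at distance at least $\delta=(\Pi(\mc{P})/C_1)^{1/D}$. If $R<\delta$, there is nothing to count. Otherwise, comparing volumes gives the bound $O((R/\delta)^D)$.
\end{proof}

The following lemma deals with a single scale. Its proof is given in Section~\ref{sec:modular}.

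\begin{lemma}\label{lem:modular}
There is a constant $C_2\ge C_1$ such that for all large $n$ there is a set $X_n\subseteq\mc{O}$, with all coordinates in $[0,2^{n^2})$ and $|X_n|\ge2^{Dn^2-O(n)}$, which has the following property. Let $\mc{P}$ be a finite set of admissible primes such that, however $\mc{P}$ is split into two (possibly empty) parts, one of the parts has product greater than $C_22^{Dn^2}$. Then no relation $\sum_ic_ix_i=0$ in $X_n$ satisfies $\sum_ic_i\varphi_P(x_i)^2=0$ for all $P\in\mc{P}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct $A$ as a union of sets $A_n$ with $n\ge n_0$, where $n_0$ is sufficiently large in terms of $k$.

We begin by choosing the primes. Put $s_i=\lceil\rho^i\rceil$ and $h_j=\rho^j+\rho^{j+1}$. For all large $i$, fix an admissible prime $P_i$ with $2^{s_i-1}<P_i<2^{s_i}$; these primes are distinct. The definition of $\rho$ says that
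\begin{equation}\label{eq:rho}
\rho^j+\rho^{j+1}+\rho^{j+2}=2h_{j-2}.
\end{equation}
For $n\ge1$, let $j(n)$ be the least $j\ge1$ with $Dn^2\le h_j-\sqrt{h_j}$. This is a nondecreasing function of $n$. For $n\ge n_0$ and $j=j(n)$, set
\[\mc{P}_n=\{P_j,P_{j+1},P_{j+2}\}.\]
We record three estimates. First, since $\sqrt{h_j}\ge n$, any two distinct primes $P,P'\in\mc{P}_n$ satisfy
\begin{equation}\label{eq:two}
PP'>2^{h_j-2}\ge2^{Dn^2+n-2}>C_22^{Dn^2}.
\end{equation}
Second, the minimality of $j$ gives $h_{j-1}\le Dn^2+O(n)$, so by \eqref{eq:rho},
\begin{equation}\label{eq:length}
s_j+s_{j+1}+s_{j+2}\le\frac{2}{\rho}h_{j-1}+3\le\frac{2}{\rho}Dn^2+O(n).
\end{equation}
Third, if $j(m)\le j-2$, then $Dm^2\le h_{j-2}-\sqrt{h_{j-2}}$. Since $\sqrt{h_{j-2}}=\sqrt{h_j}/\rho\ge n/2$ and $\Pi(\mc{P}_n)>2^{2h_{j-2}-3}$, we obtain
\begin{equation}\label{eq:far}
2^{2Dm^2}\le8\cdot2^{-n}\,\Pi(\mc{P}_n)\qquad\text{whenever }j(m)\le j(n)-2.
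\end{equation}

Next we assign a range of slopes to each level. For $P\in\mc{P}_n$, let $W_n(P)\subseteq\mb{F}_P$ be the set of residues of the integers in $(P/(n+1),P/n]$. For a fixed $P$, these sets are disjoint for different $n$. As $P>2^{n^2/3-1}$, we have $|W_n(P)|\ge P/(2n^2)$.

Divide $\mb{F}_P$ into $O(n^2)$ intervals, each with at most $P/(8n^2)$ residues. By the pigeonhole principle there is a set $X_n'\subseteq X_n$ with $|X_n'|\gtrsim|X_n|/n^6$ such that $\varphi_P(X_n')$ lies in a single interval for each $P\in\mc{P}_n$. The residues $\varphi_P(x+x')$ with $x,x'\in X_n'$ then lie in a cyclic interval with at most $P/(4n^2)$ elements. Hence there are at least $P/(4n^2)$ residues $\mu$ such that
\begin{equation}\label{eq:slope}
\varphi_P(x+x')+\mu\in W_n(P)\qquad\text{for all }x,x'\in X_n'.
\end{equation}
We will choose one such residue $\mu_{n,P}$ for each $P\in\mc{P}_n$.

Given these choices, we encode $x\in X_n'$ using Lemma~\ref{lem:encode} with $T=D+3$. The first $D$ tracks have length $\lambda_\tau(n)=n^2$ and hold the coordinates of $x$. The last three are labeled by the residue classes modulo $3$. For $i\in\{j(n),j(n)+1,j(n)+2\}$, the track labeled $i\bmod3$ has length $s_i$ at level $n$, and it holds the least nonnegative residue of
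\[\varphi_P(x)^2+\mu_{n,P}\,\varphi_P(x),\qquad\text{where }P=P_i.\]
The length of each track is nondecreasing in $n$, as required, and a prime occupies the same track at every level where it is used. Let $a_n(x)\in\mb{N}$ be the image under $E$ of this word of level $n$. The map $(n,x)\mapsto a_n(x)$ is injective. Note that, modulo $P$, the entries for $x$ and $x'$ on the track of $P$ differ by
\begin{equation}\label{eq:chord}
\varphi_P(x-x')\big(\varphi_P(x+x')+\mu_{n,P}\big).
\end{equation}

We now choose the $\mu_{n,P}$, in increasing order of $n$. Call $x\in X_n'$ \emph{bad} if there is a relation
\begin{equation}\label{eq:cross}
c\big(a_n(x)-a_n(x')\big)+c'\big(a_m(z)-a_m(z')\big)=0
\end{equation}
with $x'\in X_n'$ and $z,z'\in X_m'$, for some $m\ge n_0$ with $j(m)\le j(n)-2$. Suppose that the choices at all earlier levels have been made. Pick the three residues $\mu_{n,P}$ independently and uniformly among those which satisfy \eqref{eq:slope}.

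Fix $x,m,c,c'$ and $z\ne z'$. If \eqref{eq:cross} holds, then the first $D$ tracks give
\begin{equation}\label{eq:linear}
c(x-x')=-c'(z-z'),
\end{equation}
so there is at most one possible $x'$. Let $\mc{S}$ be the set of $P\in\mc{P}_n$ with $\varphi_P(z-z')=0$. For $P\in\mc{P}_n\setminus\mc{S}$, we have $\varphi_P(x-x')\ne0$ by \eqref{eq:linear}. The track of $P$ forces \eqref{eq:chord} to take a value determined by $c$, $c'$ and the words at level $m$, and this happens for at most one value of $\mu_{n,P}$. Therefore \eqref{eq:cross} holds with probability at most
\[\prod_{P\in\mc{P}_n\setminus\mc{S}}\frac{4n^2}{P}\le\frac{64n^6\,\Pi(\mc{S})}{\Pi(\mc{P}_n)}.\]
By Lemma~\ref{lem:norm}, a given set $\mc{S}$ arises from $O(2^{2Dm^2}/\Pi(\mc{S}))$ pairs $z\ne z'$. We sum over the $O(1)$ choices of $c,c',\mc{S}$ and over the fewer than $n$ choices of $m$. By \eqref{eq:far}, the probability that $x$ is bad is $O(n^72^{-n})$, which is at most $1/2$. We may thus fix the $\mu_{n,P}$ so that at most half of $X_n'$ is bad. Define
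\[A_n=\{a_n(x):x\in X_n'\text{ is not bad}\},\qquad A=\bigcup_{n\ge n_0}A_n.\]

We claim that $A$ contains no relation. In any relation, the coefficients belonging to each level sum to zero by Lemma~\ref{lem:encode}. The coefficients are nonzero, so each level that occurs does so at least twice. Hence either all terms have the same level, or the relation has the form \eqref{eq:cross} for some $m<n$.

Suppose first that the relation is $\sum_ic_ia_n(x_i)=0$. The first $D$ tracks show that $\sum_ic_ix_i=0$ is a relation in $X_n$. The track of $P\in\mc{P}_n$ then gives $\sum_ic_i\varphi_P(x_i)^2=0$. Whenever $\mc{P}_n$ is split into two parts, one of them contains two primes, so \eqref{eq:two} and Lemma~\ref{lem:modular} give a contradiction.

Suppose now that the relation has the form \eqref{eq:cross} with $m<n$. Since $x$ is not bad, we have $j(n)-j(m)\in\{0,1\}$, and so $\mc{P}_m$ and $\mc{P}_n$ share at least two primes. For each common prime $P$, the track of $P$ together with \eqref{eq:chord} and \eqref{eq:linear} gives
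\[\varphi_P(z-z')\Big(\big(\varphi_P(z+z')+\mu_{m,P}\big)-\big(\varphi_P(x+x')+\mu_{n,P}\big)\Big)=0.\]
The second factor is nonzero by \eqref{eq:slope}, because $W_m(P)$ and $W_n(P)$ are disjoint. Thus $\varphi_P(z-z')=0$ for two primes of $\mc{P}_m$. Since $\|z-z'\|<2^{m^2}$, Lemma~\ref{lem:norm} and \eqref{eq:two} at level $m$ show that $z=z'$, a contradiction. This proves the claim, so $A$ is a $k$-fold Sidon set.

It remains to count. We have $|A_n|\ge|X_n'|/2\ge2^{Dn^2-O(n)}$. By Lemma~\ref{lem:encode} and \eqref{eq:length}, there is a constant $C_3$ such that every element of $A_n$ is at most
\[2^{(1+2/\rho)Dn^2+C_3n}=2^{Dn^2/\gamma+C_3n}.\]
Given a large $N$, take the largest $n$ for which this bound is at most $N$. Then $n=O(\sqrt{\log N})$ and $Dn^2\ge\gamma\log_2N-O(n)$, whence $A(N)\ge|A_n|\ge N^{\gamma}\exp(-O(\sqrt{\log N}))$.
\end{proof}

\begin{remark}
The value of $\rho$ balances two requirements. The estimate \eqref{eq:two} is easier to satisfy when the three primes have nearly equal logarithms. The estimate \eqref{eq:far} needs the modulus to have grown enough by the time two of the primes have been replaced.
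\end{remark}

\subsection{A single scale}\label{sec:modular}

We use the following form of Behrend's construction \cite{Beh46}. The coefficients are now algebraic, but the usual argument applies because they are real.

\begin{lemma}\label{lem:behrend}
For all large $n$ there is a set $X_n\subseteq\mc{O}$, with all coordinates in $[0,2^{n^2})$ and $|X_n|\ge2^{Dn^2-O(n)}$, such that
\[\alpha(x-z)+\beta(y-z)\ne0\]
whenever $x,y,z\in X_n$ are distinct and $\alpha,\beta\in\mc{O}$ are not both zero and satisfy $\|\alpha\|,\|\beta\|\le2L^2$.
\end{lemma}

\begin{proof}
Choose a constant $C_4\ge1$ such that $\|\alpha u+\beta v\|\le C_4\max(\|u\|,\|v\|)$ for all such $\alpha,\beta$ and all $u,v\in\mc{O}$. Put $M=\lfloor2^n/C_4\rfloor$, and consider the elements
\[x=\sum_{j=0}^{n-1}2^{nj}x_j,\]
where each $x_j\in\mc{O}$ has all coordinates in $[0,M)$. There are $M^{Dn}=2^{Dn^2-O(n)}$ of them. The coordinates of $\sum_jx_j^2\in\mc{O}$ are $O(nM^2)$, so this sum takes $2^{O(n)}$ values. Let $X_n$ consist of those $x$ for which it takes its most frequent value.

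Suppose that $\alpha(x-z)+\beta(y-z)=0$ with $x,y,z\in X_n$ distinct. Each coordinate of $\alpha(x_j-z_j)+\beta(y_j-z_j)$ is less than $2^n$ in absolute value, so this expression vanishes for every $j$. Thus the three distinct vectors $(x_j)_j,(y_j)_j,(z_j)_j\in\mb{R}^n$ are collinear. They also lie on a common sphere, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:modular}]
Take $X_n$ from Lemma~\ref{lem:behrend}. A relation with three terms reads $c_1(x_1-x_3)+c_2(x_2-x_3)=0$, and so cannot occur.

Consider a relation with four terms for which $\sum_ic_i\varphi_P(x_i)^2=0$ for all $P\in\mc{P}$. After relabeling, we may assume that $c_1$ and $c_3$ have the same sign, so that $\alpha=c_1(c_1+c_3)$ is nonzero. Put $u_i=x_i-x_4$. Since $\sum_ic_i=0$ and $\sum_ic_ix_i=0$, we have
\[c_1u_1+c_2u_2+c_3u_3=0,\qquad\sum_{i=1}^4c_ix_i^2=c_1u_1^2+c_2u_2^2+c_3u_3^2.\]
Eliminating $u_3$ and completing the square gives
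\[\alpha c_3\sum_{i=1}^4c_ix_i^2=v^2-\Delta u_2^2,\qquad\text{where }v=\alpha u_1+c_1c_2u_2\text{ and }\Delta=c_1c_2c_3c_4.\]
Hence $\varphi_P(v^2-\Delta u_2^2)=0$ for all $P\in\mc{P}$. All prime factors of $\Delta$ are at most $L$, so $\sqrt{|\Delta|}\in\mc{O}$ and $\varphi_P(\sqrt{|\Delta|})\ne0$. Each of $u_2$ and $v\pm\sqrt{|\Delta|}\,u_2$ has coordinates $O(2^{n^2})$. By Lemma~\ref{lem:norm}, we can choose $C_2$ so that any one of these three elements must be zero if it lies in $\ker\varphi_P$ for a set of primes $P$ with product greater than $C_22^{Dn^2}$.

If $\Delta<0$, then $\Delta$ is not a square modulo any $P\in\mc{P}$, because $-1$ is not. So $\varphi_P(u_2)=0$ for all $P\in\mc{P}$. It follows that $u_2=0$, contradicting $x_2\ne x_4$.

If $\Delta>0$, then for each $P\in\mc{P}$ at least one of $v+\sqrt\Delta\,u_2$ and $v-\sqrt\Delta\,u_2$ lies in $\ker\varphi_P$. Split $\mc{P}$ into two parts accordingly. By the hypothesis on $\mc{P}$, one of these two elements is zero, that is,
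\[\alpha(x_1-x_4)+\big(c_1c_2\pm\sqrt\Delta\big)(x_2-x_4)=0.\]
Both coefficients have coordinates at most $2L^2$ in absolute value, and $\alpha\ne0$. This contradicts Lemma~\ref{lem:behrend}.
\end{proof}

\subsection{Omitting the Sidon equation}

Without the Sidon equation, the scales can be combined by restricting each digit of a growing base separately. Jain, Pham, Sawhney and Zakharov \cite{JPSZ24} used a product of this kind, with digits drawn from parabolas, to construct an explicit economical additive basis.

\begin{proof}[Proof of Theorem~\ref{thm:nosidon}]
For $n\ge n_0$, choose an admissible prime $P$ with $C_22^{Dn^2}<P<2C_22^{Dn^2}$. To $x\in X_n$ associate the integer whose first $D$ digits, in base $L2^{n^2}$, are the coordinates of $x$, and whose last digit, in base $LP$, is the least nonnegative residue of $\varphi_P(x)^2$. A relation among these integers holds digit by digit, so there is none, by Lemma~\ref{lem:modular} with $\mc{P}=\{P\}$. After a translation, we obtain a set $B_n$ with no relation such that
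\[0\in B_n\subseteq[0,C_52^{2Dn^2}),\qquad|B_n|\ge2^{Dn^2-O(n)},\]
for an integer constant $C_5$.

Use the generalized base $b_n=LC_52^{2Dn^2}$, indexed by $n\ge n_0$, and let $A$ be the set of integers whose $n$th digit lies in $B_n$ for every $n$. Put $S_n=D\sum_{\nu=n_0}^n\nu^2$. Then $A$ has at least $2^{S_n-O(n^2)}$ elements below $b_{n_0}\cdots b_n=2^{2S_n+O(n)}$. Since $S_n$ has order $n^3$ and $S_{n+1}-S_n=O(n^2)$, we get $A(N)\ge N^{1/2}\exp(-O((\log N)^{2/3}))$.

A nontrivial solution of one of the equations in the theorem would give a relation $\sum_ic_ia_i=0$ in $A$ whose coefficients are not proportional to a permutation of $(1,1,-1,-1)$. This equation holds digit by digit, and in each position the digits form a trivial solution, since $B_n$ has no relation. If there are three terms, this means that all three digits are equal. If there are four, then either all four digits are equal, or they are equal in pairs, with the coefficients in each pair summing to zero. At most one pairing of the indices has this property, because two such pairings would force $c_1=-c_2=-c_3=c_4$ after relabeling. In every case, two of the $a_i$ agree in all their digits, contradicting the fact that they are distinct.
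\end{proof}

\end{document}
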